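\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf On the long--range charge distribution of the nucleon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We bound the contribution of the unknown states above the two--pion region to
the distributions of charge and magnetization in the nucleon. If $k$ sum rules
are known and the spectral function changes sign fewer than $k$ times above the
cut--off, the allowed values at large distances fill an interval which we obtain
in closed form. The number and the couplings of the states are arbitrary. With
one more sign change, no bound exists. For up to two sign changes above 1~GeV,
the two--pion sum rules and superconvergence imply that the complete isovector
radial densities decrease monotonically beyond 1.15~fm. Furthermore, we show
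that every non--negative pion cloud spectral function gives a single maximum if
it is cut off below 1.62~GeV.
\end{abstract}

\bigskip

\noindent
{\bf 1.} The two--pion continuum has been known to govern the outer region of
the nucleon since the first dispersive studies of its form factors \cite{FF,HP}.
Hammer, Drechsel and Mei{\ss}ner \cite{HDM} transformed this continuum to
coordinate space. They removed the $\rho$ meson by three prescriptions and
discarded all states above $t=40M_\pi^2$. The remaining ``pion cloud'' has a
maximum near 0.3~fm and is featureless further out, in contrast to the very
extended cloud proposed by Friedrich and Walcher \cite{FW}. Two steps in this
analysis are not under control: the separation of the $\rho$, which is
intrinsically ambiguous \cite{amb}, and the neglect of the heavy states.
The two--pion input has since been much improved \cite{BHM,RS}, and the method
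has been carried over to transverse densities \cite{SW}. The heavy states,
however, are still described by effective poles or similar parametrizations
\cite{LHM,KLM}. Closest to our subject is the work of Alarc\'on and Weiss
\cite{AW}, who fix the residues of such poles by sum rules and estimate the
error of the densities from a random ensemble of pole positions. Rigorous bounds
on spectral integrals are available when the spectral function is positive
\cite{KS,Law,boot} or bounded by a known function \cite{Leh}. Above the
two--pion region, the nucleon spectral functions are not positive, and no bound
on their size is known below the $\bar NN$ threshold. Here we solve the extremal
problem under an assumption on the number of sign changes alone. This replaces
the sampling of pole models by an exact range, and it extends the absence of
long--range maxima found in Ref.~\cite{HDM} from a truncated, model--dependent
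component to the complete isovector densities.

\medskip

\noindent
{\bf 2.} We begin with the notation. Let $G=(G^p-G^n)/2$ be an isovector form
factor, with spectral function $\sigma={\rm Im}\,G$ and threshold $\mu_0=2M_\pi$,
\begin{equation}
G(t)=\frac1\pi\int_{\mu_0^2}^\infty\frac{\sigma(t')\,dt'}{t'-t}~.
\end{equation}
The radial density in the Breit frame, and the charge (or magnetic moment)
outside a sphere of radius $r$, are
\begin{equation}
\label{dens}
h(r)=4\pi r^2\rho(r)=\frac r\pi\int dt\,\sigma(t)\,e^{-y}~,\qquad
N(r)=\int_r^\infty dr'\,h(r')=\frac1\pi\int\frac{dt}{t}\,\sigma(t)\,(1+y)\,e^{-y}~,
\end{equation}
with $y=\sqrt t\,r$. For the transverse density \cite{SW}, the charge outside a
circle follows on replacing $(1+y)e^{-y}$ by $yK_1(y)$. We regard $\sigma$ as
known up to a mass $\Lambda$ and set $s=t/\Lambda^2$, $s_0=\mu_0^2/\Lambda^2$
and $x=\Lambda r$, so that $y=x\sqrt s$. The radius, the charge and the
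behavior at large momentum transfer give the sum rules
\begin{equation}
\label{sum}
\int\frac{\sigma\,ds}{\pi s^2}=R~,\qquad
\int\frac{\sigma\,ds}{\pi s}=g~,\qquad
\int\frac{\sigma\,ds}{\pi}=0~,\qquad
\int\frac{s\,\sigma\,ds}{\pi}=-C~,
\end{equation}
where $R=\Lambda^2G'(0)$, $g=G(0)$ and $C=\lim_{t\to-\infty}t^2G(t)/\Lambda^4$.
Each sum rule that we use is assumed to converge
absolutely.\footnote{For $F_1$ and $G_M$, perturbative QCD gives $C=0$, since
$t^2G$ falls logarithmically \cite{LB}. For $G_E$, the conditions on $C$ stated
below should be read as assumptions.} The contributions of the region $s<1$ to
$R$ and $g$ are called $R_L$ and $g_L$.

We use $k$ consecutive relations of Eq.~(\ref{sum}), starting either from the
charge (set A) or from the radius (set B), and define $d\nu=\sigma\,ds/(\pi s)$
or $d\nu=\sigma\,ds/(\pi s^2)$, respectively. The sum rules then fix the first
$k$ moments $e_j$ of the heavy states in terms of the low--mass moments $a_j$,
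\begin{equation}
e_j=\int_1^\infty(1-s)^j\,d\nu~,\qquad a_j=\int_{s_0}^1(1-s)^j\,d\nu~.
\end{equation}
Expanding the powers, one finds
\begin{equation}
\label{ej}
{\rm A:}\quad e_j=g-\delta_{j2}\,C-a_j\quad(j\le2)~,\qquad
{\rm B:}\quad e_j=R-jg+\delta_{j3}\,C-a_j\quad(j\le3)~.
\end{equation}
We say that $\sigma$ has at most $n$ sign changes above the cut--off if there
are points $1<s_1<\dots<s_l$, $l\le n$, such that $\prod_i(s-s_i)\,d\nu$ has one
sign on $[1,\infty)$. Both poles and continua are admitted, and a sign change at
the cut--off itself is not counted. Finally, a kernel $\psi$ is called
$k$--monotone if it has $k$ continuous derivatives on $[1,\infty)$, vanishes at
infinity, and
\begin{equation}
w_j\equiv(-1)^j\psi^{(j)}>0\quad(0\le j<k)~,\qquad w_k\ge0~.
\end{equation}

\medskip

\noindent
{\bf 3.} The contribution of the heavy states to Eq.~(\ref{dens}) has the form
$I=\int_1^\infty\psi\,d\nu$. If $\psi$ is expanded around the cut--off and
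integrated term by term, one obtains the partial sums
\begin{equation}
\label{Sm}
S_m=\int_1^\infty T_m\,d\nu=\sum_{j<m}b_j\,e_j~,\qquad
T_m(s)=\sum_{j<m}b_j\,(1-s)^j~,\qquad b_j=\frac{w_j(1)}{j!}~,
\end{equation}
with $S_0=0$. The expansion need not converge, but its partial sums determine
the range of $I$ exactly.
{\it Let $k\ge2$, let $\psi$ be $k$--monotone, and let $e_0,\dots,e_{k-1}$ be
given. If $\sigma$ has at most $k-1$ sign changes above the cut--off, then}
\begin{equation}
\label{main}
\min_{0\le m\le k}S_m\;\le\;I\;\le\;\max_{0\le m\le k}S_m~.
\end{equation}
{\it Every value strictly between these limits is attained by $k$ poles with the
given moments. If $k$ sign changes are allowed, $I$ can take any real value.}

The proof has three steps. The second uses the classical device of interpolating
at the sign changes \cite{KS,Zie}; in dispersion theory, the idea of dividing
out these sign changes goes back to Jin and Martin \cite{JM}. The new ingredient
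is the first step, which eliminates their unknown positions.

\begin{itemize}
\item[(a)] Let $P$ be the polynomial of degree below $m$, $1\le m\le k$, which
agrees with $\psi$ at $m$ distinct points of $[1,\infty)$. We show that $P$ is a
convex combination of $T_0,\dots,T_m$. Put $f_j=P^{(j)}/\psi^{(j)}$ for $j<m$,
and $f_m=0$. Repeated use of Rolle's theorem on $\psi-P$ gives points
$1\le z_0<z_1<\dots<z_{m-1}$ with $f_j(z_j)=1$. Differentiation gives
\begin{equation}
\label{ode}
f_j'=\frac{w_{j+1}}{w_j}\,(f_j-f_{j+1})~,\qquad
\big[w_j\,(f_j-f_{j+1})\big]'=-w_j\,f_{j+1}'~.
\end{equation}
Suppose that $f_{j+1}$ is non--decreasing and at most 1 on $[1,z_j]$, as is the
case for $j=m-1$. By the second relation, $w_j(f_j-f_{j+1})$ is non--increasing
on this interval. It is non--negative at $z_j$, and hence throughout. By the
first relation, $f_j$ is then non--decreasing, so that $f_{j+1}\le f_j\le1$ on
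$[1,z_j]$. Since $z_{j-1}<z_j$, the argument can be repeated down to $j=0$. The
numbers $\theta_j=f_j(1)$ therefore obey
$1\equiv\theta_{-1}\ge\theta_0\ge\dots\ge\theta_m=0$, and
\begin{equation}
P=\sum_{j<m}\theta_j\,b_j\,(1-s)^j=\sum_{i=0}^m(\theta_{i-1}-\theta_i)\,T_i~.
\end{equation}
The weights are non--negative and add up to one. Thus $\int_1^\infty P\,d\nu$
lies in the interval (\ref{main}), wherever the interpolation points are.

\item[(b)] Let $s_1,\dots,s_l$, $l\le k-1$, be the sign changes, and
$\Pi(s)=\prod_i(s-s_i)$. Let $P$ interpolate $\psi$ at these points ($P=0$ if
$l=0$), and let $\tilde P$ interpolate at these points and at $s=1$. The
remainder formula of Lagrange interpolation gives
\begin{equation}
\psi-P=(-1)^l\,\frac{w_l(\xi)}{l!}\,\Pi(s)~,\qquad
\psi-\tilde P=(-1)^{l+1}\,\frac{w_{l+1}(\tilde\xi)}{(l+1)!}\,(s-1)\,\Pi(s)~,
\end{equation}
with $\xi,\tilde\xi\ge1$ depending on $s$. As $\Pi\,d\nu$ has one sign, one of
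these remainders has a non--negative integral and the other a non--positive one.
Hence $I$ lies between the integrals of $P$ and $\tilde P$, and
Eq.~(\ref{main}) follows from (a).

\item[(c)] For any $k$ distinct pole positions, the moments fix the residues
through a Vandermonde system. Such a spectral function has at most $k-1$ sign
changes, and $I$ equals the integral of the polynomial $P$ which interpolates
$\psi$ at the poles. This is a fixed linear function of the coefficients of $P$.
If $z$ is the highest position and $P_*$ interpolates at the others, $u_i$, then
\begin{equation}
P(s)=P_*(s)+\big[\psi(z)-P_*(z)\big]\prod_i\frac{s-u_i}{z-u_i}
\;\longrightarrow\;P_*(s)\qquad(z\to\infty)~.
\end{equation}
Sending $k-m$ poles to infinity one after the other, and the remaining $m$ to
$s=1$, we get $P\to T_m$ and $I\to S_m$. Since $I$ is continuous on the
connected set of ordered positions, it takes all intermediate values. Lastly,
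$\psi$ is not a polynomial, so there are $k+1$ points on which
$1,s,\dots,s^{k-1},\psi$ are linearly independent. Poles at these points produce
at most $k$ sign changes, and their residues can be matched to the given moments
and to any value of $I$.
\end{itemize}

\noindent
This completes the proof. It shows that $k$ poles of unrestricted mass above the
cut--off exhaust the freedom of all continua with $k-1$ sign changes. The ansatz
for $F_1$ in Ref.~\cite{AW}, a simple and a double pole subject to three sum
rules, is a limiting case of set B with $k=3$. Wherever the kernel is
3--monotone, every member of such an ensemble thus obeys Eq.~(\ref{main}).

\medskip

\noindent
It remains to find the distances at which the kernels are $k$--monotone. We have
$-d/ds=(x^2/2)\,{\cal D}$ with ${\cal D}=-y^{-1}d/dy$. Omitting positive
constants and the common factor $e^{-y}$, successive applications of ${\cal D}$
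give
\begin{align}
N,\ {\rm A}:&\quad 1+y\;\to\;1\;\to\;\frac1y\;\to\;\frac{1+y}{y^3}
&&(x>0)~,\label{k1}\\
h,\ {\rm A}:&\quad y^2\;\to\;y-2\;\to\;\frac{y-3}{y}\;\to\;\frac{y^2-3y-3}{y^3}
&&(x\ge3.8)~,\label{k2}\\
-h',\ {\rm A}:&\quad y^2(y-1)\;\to\;y^2-4y+2\;\to\;\frac{y^2-6y+6}{y}
\;\to\;\frac{y^3-7y^2+6y+6}{y^3}&&(x\ge5.8)~,\label{k3}\\
N,\ {\rm B}:&\quad y^2(1+y)\;\to\;y^2-2y-2\;\to\;y-4\;\to\;\frac{y-5}{y}
\;\to\;\frac{y^2-5y-5}{y^3}&&(x\ge5.9)~.\label{k4}
\end{align}
In the ranges indicated, all entries are positive for $y\ge x$. With set A, the
range of $N(r)$ is therefore known at {\it every} radius. The same is true for
the transverse density, because
${\cal D}(y^\alpha K_\alpha)=y^{\alpha-1}K_{\alpha-1}>0$.

The assumption on the sign changes can be relaxed in two ways. First, each
space--like value of $G$ pays for one more of them. Given
$G(-Q_1^2),\dots,G(-Q_k^2)$, take $d\nu=\sigma\,ds/(\pi D)$ with
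$D=\prod_i(s+Q_i^2/\Lambda^2)$. Partial fractions then fix $e_0,\dots,e_{k-1}$.
The kernel of $h$, proportional to $De^{-y}$, is a positive combination of terms
$y^{2l}e^{-y}$, and ${\cal D}^j$ turns such a term into $y^{2l-2j}e^{-y}$ times a
monic polynomial. So Eq.~(\ref{main}) holds for any $k$ once $x$ exceeds the
real zeros of these polynomials.

Second, for $N(r)$ and set A it is enough that the Borel transform
\begin{equation}
\beta(\tau)=\int_1^\infty(s-1)^k\,e^{-\tau(s-1)}\,d\nu
\end{equation}
has at most $k-1$ sign changes for $\tau>0$, provided no pole sits exactly at
the cut--off. The spectral function itself may then oscillate. To see this, write
\begin{equation}
(1+y)\,e^{-y}=\int_0^\infty d\lambda\,\omega(\lambda)\,e^{-\lambda(s-1)}~,\qquad
\omega(\lambda)=\frac{x^3}{4\sqrt\pi}\,\lambda^{-5/2}\,e^{-\lambda-x^2/(4\lambda)}~,
\end{equation}
and insert
$e^{-\lambda u}=u^k\int_\lambda^\infty d\tau\,(\tau-\lambda)^{k-1}e^{-\tau u}/(k-1)!$
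with $u=s-1$. In the variable $v=1/\tau$ this gives
\begin{equation}
I=\int\chi\,d\tilde\nu~,\qquad
\chi(v)=\int_0^{1/v}d\lambda\,\omega(\lambda)\,(1-\lambda v)^{k-1}~,\qquad
d\tilde\nu=\frac{\tau^{k-1}\beta(\tau)\,d\tau}{(k-1)!}~.
\end{equation}
The kernel $\chi$ is $k$--monotone on $v\ge0$. Its Taylor coefficients are those
of $\psi$ multiplied by $(k-1)!/(k-1-j)!$, while the moments of $\tilde\nu$ are
those of $\nu$ divided by the same factor. The $S_m$ are unchanged, and
Eq.~(\ref{main}) applies to $\chi$ and $\tilde\nu$.

\medskip

\noindent
{\bf 4.} We turn to the consequences for the nucleon and choose $\Lambda=1$~GeV,
so that $s_0=0.0779$. Below this mass we use only that $\sigma\ge0$, as holds for
the two--pion continuum of the Roy--Steiner analysis \cite{RS}, and the sum rules
in Table~1 of that work. These are $g_L=0.76(8)$ and
$6R_L/\Lambda^2=0.418(32)$~fm$^2$ for $G_E$, and $g_L=3.34(25)$ and
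$6R_L/\Lambda^2=1.83(10)$~fm$^2$ for $G_M$. With $g=1/2$ and $2.353$, they give
$g_L/g=1.52(16)$ and $1.42(11)$, and $R_L/g=3.58(27)$ and $3.33(18)$. Within the
quoted errors, both form factors satisfy
\begin{equation}
\label{cond}
0<g_L\le2g~,\qquad R_L\le4g~.
\end{equation}

Consider the slope of the complete density,
$-r^2h'(r)=\int_{s_0}^\infty\psi\,d\nu$ with $\psi=y^2(y-1)e^{-y}$, for set A and
$x\ge5.8$. Assume at most two sign changes above the cut--off, and $C\le0.4\,g$.
On $[0,1]$ one has $s(1-s)\le1/4$ and $s(1-s)^2\le4/27$. Hence $a_1\le R_L/4$ and
$a_2\le4R_L/27$, and Eqs.~(\ref{ej}) and (\ref{cond}) give $e_1\ge0$, $e_2\ge0$
and $e_0\ge-g_L/2$. By Eqs.~(\ref{main}) and (\ref{k3}), the heavy states
contribute at least $-g_L\psi(1)/2$. In the low--mass region $y>1.6$, where the
only stationary point of $\psi$ is a maximum. The smallest value of $\psi$ is
therefore taken at an end point. The ratio
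\begin{equation}
\frac{\psi(s_0)}{\psi(1)}=s_0\,\frac{x\sqrt{s_0}-1}{x-1}\,e^{x(1-\sqrt{s_0})}
\end{equation}
increases with $x$ and exceeds 0.65 at $x=5.8$. This region thus contributes at
least $0.65\,g_L\psi(1)$, and
\begin{equation}
\label{mono}
-h'(r)\;\ge\;0.15\,g_L\,\Lambda^2\,(\Lambda r-1)\,e^{-\Lambda r}\;>\;0
\qquad{\rm for}\quad r\ge1.15~{\rm fm}~.
\end{equation}
{\it Under these assumptions, the complete isovector radial densities of charge
and magnetization are positive and strictly decreasing beyond 1.15~fm.}
Positivity follows from $h(\infty)=0$. Nothing has been subtracted or cut off,
and the couplings of the heavy states may be arbitrarily large. If there is at
most one sign change, the last sum rule in Eq.~(\ref{sum}) is not needed.

\medskip

\noindent
To put numbers on the range, we take $G_E$ and set B. The radii
$r_E^p=0.841$~fm and $\langle r_E^2\rangle^n=-0.116$~fm$^2$ quoted in \cite{RS}
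give $R=1.762$. From Eq.~(\ref{k4}), the coefficients for $N(r)$ are
\begin{equation}
(b_0,b_1,b_2,b_3)=e^{-x}\left(1+x,\ \frac{x^2-2x-2}{2},\ \frac{x^2(x-4)}{8},\
\frac{x^3(x-5)}{48}\right).
\end{equation}
The published sum rules fix $a_0=R_L$ and $a_1=R_L-g_L$. For $j=2,3$, Jensen's
inequality and $s\ge s_0$ give $a_0(a_1/a_0)^j\le a_j\le(1-s_0)^{j-1}a_1$. For
central values and $C=0$, this means
\begin{equation}
e_0=-0.027~,\quad e_1=0.233~,\quad -0.187\le e_2\le0.170~,\quad
-0.613\le e_3\le-0.079~.
\end{equation}
If $g_L$ and $R_L$ vary independently within their errors, the four moments lie
in $[-0.164,0.110]$, $[0.016,0.450]$, $[-0.387,0.363]$ and $[-0.798,0.066]$.
Insertion into Eq.~(\ref{main}) gives Table~\ref{tab}.\footnote{The entries for
$n\le2$ and $n\le3$ include the freedom in $a_2$ and $a_3$, which a direct
integration of the spectral functions of \cite{RS} would remove. The value of
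$C$ enters only for $n\le3$.}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\small
\begin{tabular}{|c||c|c|c|c||c|c|c|c|}
\hline
$r$ [fm] & $b_0$ & $b_1$ & $b_2$ & $b_3$ & $n\le1$ & $n\le2$ & $n\le3$ &
$n\le3$, with errors\\
\hline\hline
1.2 & 16.2 & 26.1 & 22.0 & 11.6 & $-0.4\ldots5.6$ & $-0.4\ldots9.4$ &
$-5.6\ldots9.4$ & $-20\ldots22$\\
1.5 & 4.30 & 10.1 & 13.0 & 11.9 & $-0.1\ldots2.2$ & $-0.2\ldots4.5$ &
$-7.5\ldots4.5$ & $-15\ldots11$\\
2.0 & 0.44 & 1.59 & 3.12 & 4.42 & $-0.01\ldots0.36$ & $-0.22\ldots0.89$ &
$-2.9\ldots0.89$ & $-4.8\ldots2.2$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab}Coefficients $b_j$ and contribution of all states above
1~GeV to the isovector charge outside the radius $r$, in units of $10^{-3}$.
The columns for at most $n=1,2,3$ sign changes use $k=2,3,4$ sum rules. The total
isovector charge is $1/2$.}
\end{table}

For orientation, a dipole with the physical charge and radius has $N=0.082$,
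$0.038$ and $0.009$ at these three distances. The worst case is thus not
negligible, and it grows quickly with the number of sign changes. It is still
much smaller than the cloud of Ref.~\cite{FW}. That cloud has
$h\propto r^4\exp(-5r^2/2r_c^2)$, which places 42\% of its charge outside its rms
radius $r_c$. With the values quoted in \cite{HDM}, a charge of about 0.1 and
$r_c\simeq1.5$~fm, this amounts to $N(1.5~{\rm fm})\simeq0.04$. Heavy states with
up to three sign changes can supply at most about a tenth of this for central
input, and about a quarter within errors.

\medskip

\noindent
Finally, we consider the separation of the $\rho$. Let $\sigma_c\ge0$ be
{\it any} non--vanishing cloud spectral function on $[\mu_0^2,\Lambda^2]$, where
$\Lambda$ is now arbitrary. Write its density as $h=rL$, and let
$\langle\dots\rangle$ be the average over $\mu=\sqrt t$ with weight
$\sigma_c\,e^{-\mu r}dt$. Then
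\begin{equation}
h'=L\,\big(1-r\langle\mu\rangle\big)~,\qquad
h''=L\,\big(r\langle\mu^2\rangle-2\langle\mu\rangle\big)~.
\end{equation}
All stationary points lie between $1/\Lambda$ and $1/\mu_0=0.71$~fm. (The cloud
of Ref.~\cite{FW} peaks near 1.3~fm and so has no such representation.) At a
stationary point, $h''$ has the sign of
$\langle\mu^2\rangle-2\langle\mu\rangle^2$. Averaging
$(\mu-\mu_0)(\Lambda-\mu)\ge0$ leads to the Kantorovich inequality
\begin{equation}
\langle\mu^2\rangle\le(\mu_0+\Lambda)\langle\mu\rangle-\mu_0\Lambda
\le\frac{(\mu_0+\Lambda)^2}{4\mu_0\Lambda}\,\langle\mu\rangle^2~.
\end{equation}
If $(\mu_0+\Lambda)^2<8\mu_0\Lambda$, every stationary point is a strict maximum,
and there can be only one. {\it Every non--negative cloud spectral function
therefore gives exactly one maximum, provided that}
\begin{equation}
\label{crit}
\Lambda<(6+4\sqrt2)\,M_\pi=1.627~{\rm GeV}~.
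\end{equation}
The constant cannot be increased. For larger $\Lambda$, take two poles at $\mu_0$
and $\Lambda$ whose weights in the average are in the ratio $\Lambda:\mu_0$ at
$r=(\mu_0+\Lambda)/(2\mu_0\Lambda)$. There $r\langle\mu\rangle=1$ and
$\langle\mu^2\rangle=\mu_0\Lambda>2\langle\mu\rangle^2$, which is a minimum
between two maxima.

More can be said if $\sigma_c$ is non--decreasing, as is the leading chiral
magnetic spectral function, proportional to $(t-4M_\pi^2)/\sqrt t$
\cite{BKM}.\footnote{We do not claim this property for all three prescriptions
of Ref.~\cite{HDM}.} Then $\sigma_c$ is a positive superposition of steps
$\theta(t-\mu^2)$ with $\mu_0\le\mu<\Lambda$. For one step,
\begin{equation}
h'(r)=\frac{2}{\pi r^2}\,\big[\phi(\Lambda r)-\phi(\mu r)\big]~,\qquad
\phi(y)=(1+y+y^2)\,e^{-y}~.
\end{equation}
The function $\phi$ rises from $\phi(0)=1$ up to $y=1$ and falls afterwards, with
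$\phi(1.8)<1$. Every step thus has $h'>0$ for $\Lambda r\le1$ and $h'<0$ for
$\Lambda r\ge1.8$, whence
\begin{equation}
\label{peak}
1<\Lambda\,r_{\rm peak}<1.8~.
\end{equation}
Every step also has $h'<0$ wherever $\phi(\Lambda r)<\phi(\mu_0r)$. For
$\Lambda^2=40M_\pi^2$ this holds at $\Lambda r=1.52$, where the two sides are
1.056 and 1.058. The single maximum then lies between 0.22 and 0.34~fm. In this
class, a peak near 0.3~fm is a consequence of the cut--off, whatever the
dynamics. This makes quantitative the warning of Refs.~\cite{amb} against
interpreting the short--range part of the cloud. Moreover, the mean square radius
of a step, normalized to its own charge, is the average of $6/t$ with weight
$dt/t$, and is largest for $\mu=\mu_0$. A superposition gives a weighted mean of
these values, so that
\begin{equation}
\langle r^2\rangle_c\le
\frac{6\,(\mu_0^{-2}-\Lambda^{-2})}{\ln(\Lambda^2/\mu_0^2)}
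=(1.08~{\rm fm})^2\qquad{\rm for}\quad\Lambda^2=40M_\pi^2~,
\end{equation}
with equality for constant $\sigma_c$. Positivity alone gives the limit of
1.7~fm noted in Ref.~\cite{HDM}.

\medskip

\noindent
{\bf 5.} To summarize, we have found the exact range of the contribution of
heavy states to the long--range densities of the nucleon, for $k$ sum rules and
fewer than $k$ sign changes. It is spanned by the $k+1$ partial sums of
Eq.~(\ref{Sm}). The limit on the number of sign changes is an assumption which we
have not derived from QCD, but with one more sign change the same sum rules give
no bound at all. For up to two sign changes above 1~GeV and the stated asymptotic
behavior, the complete isovector densities have no maximum beyond 1.15~fm. For
the pion cloud itself, a single maximum follows for every non--negative
separation with a cut--off obeying Eq.~(\ref{crit}). Since Eq.~(\ref{main}) rests
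only on a dispersion relation and its sum rules, it applies to isoscalar, axial
and gravitational form factors as well.

\end{document}
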